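# Sharp rates for node-private and robust estimation of Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how accurately the parameter of G(n,p) can be estimated under node differential privacy and adaptive node corruption. One polynomial-time estimator attains the rate for every p, without knowing the number of corrupted nodes. This closes the logarithmic gap in node-private estimation that dates from Borgs, Chayes, Smith and Zadik (2018). It also answers a question of Chen, Ding, Hua and Tiegel (2025): their factors of log(1/η) are unnecessary, even in polynomial time. For G(n,m) we also find the exact private rate, and there the logarithm is necessary. The estimator's first step inverts a family of robust tests, monotonized as in Cho, Luo and Gao. The test statistic is new: it is the value of a game in which two opponents pay to delete nodes.

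## 1. Introduction

We identify a graph on n ≥ 2 nodes with its adjacency matrix A. Write |A| for its number of edges and N = n(n−1)/2. The distance dist(A,A′) is the least number of nodes that must be rewired to turn A into A′.

An estimator p̂ is **ε-node-private** if P(p̂(A) ∈ B) ≤ e^ε P(p̂(A′) ∈ B) for all measurable B whenever dist(A,A′) ≤ 1.

In a **k-corruption** of G(n,p), an adversary who knows p and the estimator sees A° ∼ G(n,p). It then hands over any A with dist(A,A°) ≤ k. We write η = k/n.

### Best previous results

**Privacy.** Borgs, Chayes, Smith and Zadik [2] gave an exponential-time estimator whose mean squared error over p ≤ ρ is

$$O\Big(\frac{\rho}{n^2}+\max\Big\{\rho,\frac{\log n}{n}\Big\}\frac{\log n}{n^3\varepsilon^2}\Big).$$

For the edge density of G(n,m), they proved an upper bound O(log n/(n³ε²)) and, for constant ε, a lower bound Ω(1/(n³ε²)). Sealfon and Ullman [3] achieved polynomial time with privacy overhead Õ(p/(n³ε²) + 1/(n⁴ε⁴)).

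Chen, Ding, Hua and Steurer [4] gave a polynomial-time estimator that is both private and robust. For p ≳ 1/n and small η, its error is, with probability 1 − n^{−Ω(1)},

$$O\Big(\frac{\sqrt{p\log n}}{n}+\sqrt{\frac pn}\Big(\frac{\log^2 n}{\varepsilon n}+\eta\log n\Big)\Big).$$

They also proved that the privacy term must be at least of order √(p/n)·log(1/β)/(εn) at failure probability β.

**Robustness.** Put d = np. Acharya, Jain, Kamath, Suresh and Zhang [1] proved that error Ω(η√d + η) in d is unavoidable for p ≤ 1/2. The best upper bound, with or without a limit on running time, is due to Chen, Ding, Hua and Tiegel [5]. For d ≥ 1 and η bounded away from 1/2, it is

$$O\Big(\sqrt{d\log n/n}+\eta\sqrt{d\log(1/\eta)}+\eta\log(1/\eta)\Big).$$

They leave open "whether the factor of log(1/η) is inherently necessary, at least for polynomial-time algorithms". As they note, statistical query lower bounds suggest that the analogous factor is necessary for efficient estimation of a high-dimensional Gaussian mean.

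### New results

For a failure probability β ∈ (0,1/8], put L = log(1/β) and define

$$\sigma_p=\sqrt{1+np(1-p)},\qquad r(p)=\frac{\sqrt{p(1-p)L}}{n}+\frac{\sigma_p k}{n^2}+\frac{\sigma_p L}{\varepsilon n^2}.$$

**Theorem 1.** Fix γ ∈ (0,1/2). There are a constant C = C(γ) and, for ε ∈ (0,1], a polynomial-time ε-node-private estimator with the following property. If εn ≥ C log(n/β) and k ≤ (1/2−γ)n, then for every p ∈ [0,1] and every k-corruption of G(n,p),

$$P\big(|\hat p-p|>C\,r(p)\big)\le\beta .$$

The estimator does not depend on p, k or β.

**Theorem 2.** Let ε ∈ (0,1], L ≤ εn and k ≤ n. For every p there is a p′ with |p′−p| ≤ r(p)/20 such that the following holds. For every ε-node-private estimator, there are t ∈ {p,p′} and a k-corruption of G(n,t) with P(|p̂−t| ≥ r(t)/240) > β.

Theorem 2 essentially combines the lower bounds of [1] and [4]. We include a short proof that covers the whole parameter range.

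**Corollary.**

(a) For 1/n ≤ ρ ≤ 1 and C(log n)/n ≤ ε ≤ 1, the ε-node-private minimax mean squared error over p ≤ ρ is Θ(ρ/n² + ρ/(n³ε²)).

(b) For d ≥ 1 and η ≤ 1/2−γ, one can estimate d in polynomial time with error O(√(d log n/n) + η√d), with probability 1 − n^{−10}.

*Proof.* For the upper bound in (a), take k = 0 and integrate the tail bound of Theorem 1 over β ≥ n^{−4}. The remaining event contributes at most n^{−4}, as p̂ ∈ [0,1]. For the lower bound, apply Theorem 2 with p = ρ/2 and β = 1/8. Here r(p) ≤ 3ρ, so p′ ∈ [0.35ρ, 0.65ρ]. Part (b) is Theorem 1 with ε = 1. ∎

The answer for G(n,m) is different.

**Theorem 3.** For a large absolute constant C and C(log n)/n ≤ ε ≤ 1,

$$\inf_{\hat p\ \varepsilon\text{-node-private}}\ \max_{N/3\le m\le 2N/3}\ E_{G(n,m)}\Big(\hat p-\frac mN\Big)^2=\Theta\Big(\frac{\log(2+\varepsilon^2n)}{n^3\varepsilon^2}\Big).$$

The upper bound is attained in polynomial time.

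Thus, for constant ε, the upper bound of [2] for G(n,m) is sharp, and their lower bound improves by a factor of log n.

**The hypotheses.** No estimator tolerates η ≥ 1/2 [1]. The condition εn ≳ log(n/β) is needed even for error O(n^{−1/2}). Indeed, there are then Ω(√n) disjoint target intervals. All graphs are within distance n of each other, so each interval has probability at least (1−β)e^{−εn} on every input. Hence β ≳ √n·e^{−εn}.

We have not optimized the running time or the constants. In particular, our dependence on γ is worse than that of [5].

### The method

Cho, Luo and Gao [6] construct robust confidence intervals for a binomial proportion. They test each candidate value at its own local scale, replace the tests by their running minimum, and invert. They also observe that, for graphs, a subset-sum norm avoids a logarithm that the operator norm incurs. Our first step resembles their inversion and borrows their running minimum, and our norm can be viewed as a semidefinite relaxation of theirs.

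Their paper does not consider privacy, and its graph estimator is an exhaustive search whose error bound does not improve as η → 0. As a by-product, Theorem 1 with ε = 1 also gives the estimation rate they conjecture in a footnote.

The new ingredient is the test statistic. One player deletes nodes to lower the centred edge count, another deletes nodes to raise it, and each pays a price λ per node. Either player can delete a rewired node, so the value of the game changes by at most 2λ per node.

Once λ is a large constant times σ_p, the players delete only a small fraction of a random graph. The value then responds to a typical edge almost as the edge count does. It is a biased estimate of that count, but under G(n,t) the bias can be simulated and removed.

## 2. The deletion game

Let J be the all-ones matrix and K = J − I. Throughout, X and Z are symmetric matrices with zero diagonal, and ⟨X,W⟩ = Σ_{i<j} X_ij W_ij.

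Let 𝒲 be the set of symmetric matrices W whose diagonal w satisfies

$$W\succeq ww^{\top},\qquad W_{ij}\ge\max\{0,\;w_i+w_j-1\}\quad(i\ne j).$$

This set relaxes the matrices zzᵀ, where z ∈ {0,1}ⁿ marks the undeleted nodes. It is closed, and it is convex by the Schur complement. Since w_i ≥ w_i² and W ⪰ 0, all entries lie in [0,1]. The set contains J. It is also closed under setting row and column v to zero; we denote the result by W^{(v)}.

For λ > 0, define

$$\Pi(W)=\frac\lambda2\sum_i\big[(1-w_i)+(1-w_i)^2\big],$$

$$\Phi_X(W,U)=\sum_{i<j}X_{ij}W_{ij}U_{ij}+\Pi(W)-\Pi(U),\qquad F_\lambda(X)=\min_{W\in\mathcal W}\max_{U\in\mathcal W}\Phi_X(W,U).$$

The payoff is continuous, convex in W and concave in U, so a saddle point exists. We drop the subscript λ when it is clear. Put ‖X‖_𝒲 = max_{W∈𝒲} |⟨X,W⟩|.

**Lemma 4.**

(a) F(−X) = −F(X). Raising one symmetric pair of entries of X by x ≥ 0 raises F by an amount in [0,x].

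(b) If X and X′ differ only in row and column v, then |F(X) − F(X′)| ≤ 2λ.

(c) For rational inputs, a deterministic polynomial-time algorithm computes a value F̃ with |F̃ − F| ≤ 1.

*Proof.* (a) We have Φ_{−X}(W,U) = −Φ_X(U,W), and the min and max can be exchanged. The second claim holds because 0 ≤ W_ij U_ij ≤ 1.

(b) Let W attain the minimum for X. Zeroing one row and column raises Π by at most λ. Hence, for every U,

$$\Phi_{X'}(W^{(v)},U)=\sum_{i<j}X_{ij}W_{ij}U^{(v)}_{ij}+\Pi(W^{(v)})-\Pi(U)\le\Phi_X(W,U^{(v)})+2\lambda\le F(X)+2\lambda .$$

So F(X′) ≤ F(X) + 2λ. Now exchange X and X′.

(c) Membership in 𝒲 can be decided in polynomial time. In Frobenius norm, 𝒲 lies in a ball of radius n and contains the ball of radius 1/(20n) about (I+J)/4. Over such a body, the ellipsoid method minimizes a convex function, given by an approximate evaluation oracle, to any additive accuracy in polynomial time [7, §4.3]. Apply it first to evaluate the convex Lipschitz function W ↦ max_U Φ_X(W,U), and then to minimize that function. ∎

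Let E^{ij} be the matrix with ones in positions (i,j) and (j,i) and zeros elsewhere.

**Lemma 5.** Let (W\*,U\*) be a saddle point for X, and put h_i = 2 − W\*_ii − U\*_ii ≥ 0. For all i ≠ j,

$$\min\{F(X+E^{ij})-F(X),\ F(X)-F(X-E^{ij})\}\ \ge\ 1-h_i-h_j-1/\lambda. \tag{1}$$

Moreover,

$$\frac\lambda2\sum_ih_i+\frac\lambda4\sum_ih_i^2\ \le\ \langle X,U^*-W^*\rangle . \tag{2}$$

*Proof.* Fix W ∈ 𝒲 and let x = w − w\*. The function Φ_X(·,U\*) is an affine function plus (λ/2)‖w‖², and it is minimized over 𝒲 at W\*. First-order optimality gives

$$\Phi_X(W,U^*)\ge F(X)+\tfrac\lambda2\|x\|^2 .$$

The constraints defining 𝒲 give

$$W_{ij}U^*_{ij}\ge W_{ij}+U^*_{ij}-1\ge 1-h_i-h_j+x_i+x_j .$$

Add these two inequalities and use y + λy²/2 ≥ −1/(2λ) for y = x_i and y = x_j. We get

$$\Phi_{X+E^{ij}}(W,U^*)\ge F(X)+1-h_i-h_j-1/\lambda .$$

Minimizing over W bounds the first difference in (1). For the second, apply the same bound to −X, which has saddle point (U\*,W\*).

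For (2), the saddle inequality Φ_X(W\*,J) ≤ Φ_X(J,U\*) reads Π(W\*) + Π(U\*) ≤ ⟨X, U\*−W\*⟩. Now use a² + b² ≥ (a+b)²/2. ∎

The next lemma shows that a large shift pushes the value up to nearly λn. Together with the Lipschitz constant 2λ, it lets us tolerate nearly n/2 corruptions.

**Lemma 6.** Let X = Z + δK. If γn ≥ 8, ‖Z‖_𝒲 ≤ γλn/2 and δ ≥ 64λ/(γ²n), then F(X) ≥ (1−γ)λn.

*Proof.* Taking U = J gives

$$F(X)\ge-\gamma\lambda n/2+\min_W\,[\delta\langle K,W\rangle+\Pi(W)].$$

Both terms in the bracket are nonnegative. Let u = Σ w_i.

If u ≤ γn/4, then Π(W) ≥ λΣ(1−w_i)² ≥ λ(n−2u) ≥ (1−γ/2)λn.

Otherwise u ≥ 2, and W ⪰ wwᵀ gives ⟨K,W⟩ ≥ (u²−u)/2 ≥ u²/4 ≥ γ²n²/64. Hence δ⟨K,W⟩ ≥ λn. ∎

## 3. The game on a random graph

We use the Bernstein–Freedman inequality in the following form. A martingale started at zero, with increments bounded by b and total conditional variance at most v, ends above √(2vx) + 2bx/3 with probability at most e^{−x}.

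The next lemma is the Grothendieck argument of Guédon and Vershynin [8].

**Lemma 7.** If A ∼ G(n,t), then ‖A − tK‖_𝒲 ≤ 8nσ_t with probability at least 1 − e^{−n}.

*Proof.* Let Z = A − tK. Every W ∈ 𝒲 is a Gram matrix of vectors of norm at most 1. Grothendieck's inequality, whose constant is below 2, gives

$$\|Z\|_{\mathcal W}\le\max_{y,z\in\{\pm1\}^n}y^\top Zz .$$

For fixed y and z, the form yᵀZz is a sum of independent centred terms Z_ij(y_i z_j + y_j z_i). These are bounded by 2 and have total variance at most 2nσ_t². Taking x = 3n, the sum exceeds √12·nσ_t + 4n ≤ 8nσ_t with probability at most e^{−3n}. Take a union bound over the 4ⁿ pairs. ∎

**Lemma 8.** Fix q and λ. Put f(A) = F_λ(A − qK) and μ(t) = E_{G(n,t)} f(A).

(a) Under G(n,t), we have |f(A) − μ(t)| ≤ √(2Nt(1−t)x) + x with probability at least 1 − 2e^{−x}.

(b) We always have 0 ≤ μ′(t) ≤ N. If λ ≥ 40(8σ_t + n|t−q|), then μ′(t) ≥ N/2.

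*Proof.* Let D_ij(A) be the value of f with the edge ij present minus its value with that edge absent. By Lemma 4(a), D_ij ∈ [0,1].

(a) The increments of the edge-exposure martingale have the form (A_ij − t)c_ij, where c_ij ∈ [0,1] is predictable. Apply the Bernstein–Freedman inequality to both signs.

(b) Differentiating the product measure gives μ′(t) = E Σ_{i<j} D_ij(A), which lies in [0,N].

Let h be as in Lemma 5 for X = A − qK. Whether or not ij is an edge of A, inequality (1) gives

$$D_{ij}(A)\ge1-h_i-h_j-1/\lambda. \tag{3}$$

On the event of Lemma 7, we have ‖X‖_𝒲 ≤ 8nσ_t + N|t−q| ≤ λn/40. Then (2) gives Σ h_i ≤ 4‖X‖_𝒲/λ ≤ n/10. Summing (3),

$$\sum_{i<j}D_{ij}\ge N-(n-1)n/10-N/\lambda\ge 3N/4 .$$

Off that event the sum is nonnegative. So μ′(t) ≥ (1−e^{−n})·3N/4 ≥ N/2. ∎

## 4. Proof of Theorem 1

By decreasing γ, we may assume that 1/γ is an integer. The hypothesis on εn lets us assume that n is large in terms of γ. As usual, we assume that the Laplace and exponential mechanisms can be sampled exactly.

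### A grid at the local scale

Put M = ⌈√n⌉, so that n ≤ M² ≤ 2n. Put R = 2¹⁴/γ³. For s ∈ [0,2M], define

$$\tau(s)=\min\{s,2M-s\},\qquad g(s)=M^{-2}\int_0^s\tau(u)\,du .$$

The map g is an increasing bijection onto [0,1], and min{g, 1−g} = τ²/(2M²). Therefore

$$1+\tau(s)^2/8\ \le\ \sigma_{g(s)}^2\ \le\ 1+\tau(s)^2/2. \tag{4}$$

For j = 0,…,2M, set

$$q_j=g(j),\qquad \ell_j=\tau(j)+R,\qquad I_j=g\big([j-2R,\,j+2R]\cap[0,2M]\big).$$

We need three facts about this grid.

- **(G1)** If j±R ∈ [0,2M] and t = g(j±R), then σ_t ≤ ℓ_j and |t−q_j| ≥ Rℓ_j/(12n).
- **(G2)** If t ∈ I_j, then σ_t ≤ 2ℓ_j and n|t−q_j| ≤ 4Rℓ_j.
- **(G3)** Each p lies in at most 4R+1 of the intervals I_j, and each of these has ℓ_j ≤ 6Rσ_p.

The upper bounds all follow from (4) and the fact that τ is 1-Lipschitz.

For the lower bound in (G1), note that τ is concave and nonnegative. Its integral over the interval between j and j±R is therefore at least R/2 times its maximum there. Evaluating τ at j and at the midpoint shows that this maximum is at least max{τ(j), R/2} ≥ ℓ_j/3. Now divide by M² ≤ 2n.

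### The estimator

We use two prices, λ_j = 16ℓ_j/γ and Λ_j = 200Rℓ_j.

**Step 1: monotonize and invert.** For 0 ≤ j < 2M, compute

$$T_j=\frac{\tilde F_{\lambda_j}(A-q_jK)}{2\lambda_j+2},\qquad \Psi_j=\min_{0\le i\le j}T_i .$$

A positive T_j is evidence that q_j is too small. Set Ψ_{−1} = Ψ_{2M} = 0 and S_j = min{Ψ_{j−1}, −Ψ_j}. Choose j ∈ {0,…,2M} with probability proportional to exp(εS_j/4).

**Step 2: release one number.** With ξ an independent standard Laplace variable, compute

$$Y=\tilde F_{\Lambda_j}(A-q_jK)+\frac{4\Lambda_j+4}{\varepsilon}\,\xi .$$

**Step 3: calibrate.** Take n²+1 equally spaced points t spanning I_j. For each, let μ̃(t) be the average of F̃_{Λ_j}(B − q_jK) over n⁵ independently simulated graphs B ∼ G(n,t). Output a point p̂ that minimizes |μ̃(t) − Y|.

The running time is polynomial by Lemma 4(c).

### Privacy

By Lemma 4(b,c), rewiring one node changes F̃_λ(A − qK) by at most 2λ+2. So each of T_j, Ψ_j and S_j changes by at most 1.

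Step 1 is therefore an (ε/2)-private exponential mechanism. For each j, Step 2 is an (ε/2)-private Laplace mechanism. Step 3 is post-processing. By composition, the estimator is ε-node-private [9, Chapter 3].

### Accuracy of Step 1

Write p = g(s). We claim that each of the following events has probability at least 1 − e^{−n}:

$$F_{\lambda_j}(A^\circ-q_jK)\ \begin{cases}\ge(1-\gamma)\lambda_jn & \text{for } j\le s-R,\\ \le-(1-\gamma)\lambda_jn&\text{for } j\ge s+R.\end{cases} \tag{5}$$

Suppose j ≤ s−R, and let t = g(j+R) ≤ p. The event is increasing in the edge set, so it suffices to treat A° ∼ G(n,t). Write A° − q_jK = Z + δK, with Z = A° − tK and δ = t − q_j.

By Lemma 7 and (G1), ‖Z‖_𝒲 ≤ 8nℓ_j = γλ_jn/2 with probability at least 1 − e^{−n}. Also δ ≥ Rℓ_j/(12n) ≥ 64λ_j/(γ²n). Lemma 6 gives the claim. For j ≥ s+R, use t = g(j−R) and apply Lemma 6 to the negated matrix.

Assume that all the events (5) hold. Corruption changes each value by at most 2λ_jk ≤ (1−2γ)λ_jn. So for j ≤ s−R,

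$$T_j\ge\frac{\gamma\lambda_jn-1}{2\lambda_j+2}\ge\frac{\gamma n}{4}.$$

Likewise T_j ≤ −γn/4 for j ≥ s+R.

If j < s−2R, then Ψ_j ≥ γn/4. If j > s+2R, then Ψ_{j−1} ≤ −γn/4. In both cases S_j ≤ −γn/4. On the other hand, the first j ≥ 0 with Ψ_j ≤ 0 has S_j ≥ 0. The selected index therefore satisfies

$$P(p\notin I_j)\le(2M+1)\big(e^{-n}+e^{-\varepsilon\gamma n/16}\big). \tag{6}$$

### Accuracy of Steps 2 and 3

Let f_j and μ_j be the functions of Lemma 8 for q = q_j and λ = Λ_j. For t ∈ I_j, (G2) gives

$$40(8\sigma_t+n|t-q_j|)\le 40(16+4R)\ell_j\le\Lambda_j .$$

Hence N/2 ≤ μ_j′ ≤ N on I_j.

The range of f_j has length at most N. By Hoeffding's inequality and Lemma 4(c), we have |μ̃ − μ_j| ≤ 2 at all points of Step 3, except with probability 2(n²+1)e^{−8n}.

Suppose this holds and p ∈ I_j. Some point t of Step 3 has |μ_j(t) − μ_j(p)| ≤ 1. Comparing p̂ with t gives |μ̃(p̂) − Y| ≤ |Y − μ_j(p)| + 3, and so

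$$\tfrac N2|\hat p-p|\le|\mu_j(\hat p)-\mu_j(p)|\le2|Y-\mu_j(p)|+5 .$$

By Lemma 4(b,c), it follows that

$$N|\hat p-p|\ \le\ 4|f_j(A^\circ)-\mu_j(p)|+8\Lambda_jk+32\Lambda_j|\xi|/\varepsilon+14 . \tag{7}$$

The selected index depends on the data. However, by (G3) it belongs to a fixed set of at most 4R+1 indices, each with Λ_j ≤ 1200R²σ_p.

Take x = log((16R+6)/β) = O_γ(L). With probability at least 1 − β/2, we have |ξ| ≤ x and the bound of Lemma 8(a) holds for all these indices. Then (7) gives

$$N|\hat p-p|=O_\gamma\Big(\sqrt{Np(1-p)L}+\sigma_pk+\sigma_pL/\varepsilon\Big).$$

When εn ≥ C log(n/β), the probability (6) and the simulation failure probability add up to at most β/2. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

By symmetry, assume p ≤ 1/2. Let r₁, r₂, r₃ be the three terms of r(p). Each is at most σ_p/n ≤ 1. Put Δ = max{r₁,r₂,r₃}/20 and p′ = p + Δ.

We have σ_{p′}² ≤ σ_p² + nΔ ≤ 1.05σ_p². Since L/n² ≤ r(p), we also have √(ΔL)/n ≤ r(p)/4. So r(p′) ≤ 2r(p), and Δ/2 ≥ r(t)/240 for both t = p and t = p′.

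Suppose an estimator violates the theorem. Then the event 𝓔 = {p̂ < p + Δ/2} has probability at least 1−β under G(n,p). It has probability at most β under every k-corruption of G(n,p′).

Couple A ∼ G(n,p) and A′ ∼ G(n,p′) as follows. Independently for each i, couple the vectors (A_ij)_{j<i} and (A′_ij)_{j<i} maximally. One edge has Kullback–Leibler divergence at most Δ²/(p(1−p)). By the union bound and Pinsker's inequality, the two vectors differ with probability at most

$$n\Delta\min\{1,(2np(1-p))^{-1/2}\}\le2n\Delta/\sigma_p .$$

By Markov's inequality, dist(A,A′) ≤ D := 8n²Δ/σ_p with probability at least 3/4. There are three cases.

- **r₁ is largest.** The divergence between the two graph laws is at most L/800. The Bretagnolle–Huber inequality gives 2β ≥ β^{1/800}/2.
- **r₂ is largest.** Then D ≤ k. Given A′, the adversary samples A from the coupling and outputs it if dist(A,A′) ≤ k. Otherwise it outputs A′. This gives β ≥ 1 − β − 1/4.
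- **r₃ is largest.** Then εD = 0.4L. Iterating the privacy inequality gives β ≥ e^{−εD}(1 − β − 1/4) ≥ (5/8)β^{0.4}.

Each conclusion is false for β ≤ 1/8. ∎

## 6. Proof of Theorem 3

### Upper bound

Let p = m/N. Run the same estimator with γ = 1/4, replacing every Λ_j by

$$\Lambda=\Big\lceil C_1\sqrt{n\log(2+\varepsilon^2n)}\Big\rceil,$$

where C₁ is a large absolute constant. Then Λ ≥ 200Rℓ_j for all j. Privacy and inequality (7) therefore remain valid.

Since m is a median of Bin(N,p), every increasing or decreasing event 𝓔 satisfies

$$P_{G(n,m)}(\mathcal E)\le2P_{G(n,p)}(\mathcal E). \tag{8}$$

This applies to the failure of each event in (5). So, except with probability n^{−3}, we have p ∈ I_j and (7) holds with k = 0.

The Laplace term in (7) contributes O(Λ²/(ε²N²)) to the mean squared error, which is the claimed rate. By (G3), it now suffices to prove that for each fixed j with p ∈ I_j,

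$$E_{G(n,m)}\big(f_j(A)-\mu_j(p)\big)^2=O(n/\varepsilon^2). \tag{9}$$

The function H(A) = |A| − f_j(A) is increasing, by Lemma 4(a). Under G(n,m), we have f_j(A) − μ_j(p) = E_{G(n,p)}H − H(A). Applying (8) to both tails bounds the left side of (9) by 2 Var_{G(n,p)}(H).

From now on, let A ∼ G(n,p), and let h be as in Lemma 5 for X = A − q_jK. The Efron–Stein inequality and (3) give

$$\operatorname{Var}(H)\le\tfrac14\,E\sum_{u<v}(h_u+h_v+1/\Lambda)^2\le n\,E\|h\|^2+n^2/\Lambda^2. \tag{10}$$

To bound h, take any W ∈ 𝒲. Put a = **1** − w and V = aaᵀ + W − wwᵀ. Then

$$J-W=a\mathbf 1^\top+\mathbf 1a^\top-V,\qquad V\succeq0,\qquad \operatorname{tr}V=\sum_ia_i .$$

It follows that

$$|\langle X,J-W\rangle|\le\sum_ia_i\big(|(X\mathbf 1)_i|+\|X\|_{\rm op}/2\big). \tag{11}$$

By (G2), n|p−q_j| ≤ Λ/8. For an absolute constant C₀, we have ‖A−pK‖_op ≤ C₀√n with probability at least 1 − 4e^{−n} [10, Corollary 4.4.8]. On that event, ‖X‖_op ≤ Λ/2.

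Let z_i = deg(i) − (n−1)p, so that |(X**1**)_i| ≤ |z_i| + Λ/8. On the same event, apply (11) to W\* and U\* and substitute into (2):

$$\frac\Lambda4\|h\|^2\le\sum_ih_i\big(|z_i|-\Lambda/8\big)_+ .$$

By Cauchy–Schwarz, ‖h‖² ≤ 16Λ^{−2} Σ_i (|z_i| − Λ/8)₊².

Integrating Hoeffding's bound P(|z_i| > u) ≤ 2e^{−2u²/n} gives E(|z_i| − Λ/8)₊² ≤ n e^{−Λ²/(32n)}. We may assume Λ² ≥ 32n log(2+ε²n), and ‖h‖² ≤ 4n always holds. Hence

$$E\|h\|^2\le\frac{n}{2+\varepsilon^2n}+16ne^{-n}=O(\varepsilon^{-2}).$$

Together with (10), this proves (9).

### Lower bound

Fix an ε-node-private estimator. We may assume that it takes values in [0,1]. Let 𝓡 be its maximum risk over m ∈ [N/3, 2N/3]. The hypothesis on ε ensures that n is large.

**Small ε.** For t ∈ [0.45, 0.55], conditioning on |A| and using Chebyshev's inequality gives E_{G(n,t)}(p̂−t)² ≤ 2𝓡 + O(n^{−2}).

Apply Theorem 2 with p = 1/2, k = 0 and β = 1/8. It shows that the left side is Ω(1/(n³ε²)) for some such t. This proves the bound when ε²n ≤ c₀, for a small absolute constant c₀.

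**Remaining ε.** It now suffices to prove 𝓡 = Ω(log(1+ε²n)/(n³ε²)). We do this by hiding extra edges at a few random nodes.

Put κ = ⌊1/ε⌋ and ν = ⌊n/2⌋, and fix disjoint node sets V₁ and V₂ of size ν. Define θ ∈ (0,1/2] by

$$4\theta^2\nu=\log(1+\nu/\kappa^2).$$

Draw A from P₀ = G(n,1/2), and draw a uniformly random κ-subset S of V₁. Form A′ by adding each missing edge between S and V₂ independently with probability 2θ. Let P₁ be the law of A′.

Given S, the pairs between S and V₂ are edges of A′ independently with probability 1/2 + θ. With S′ an independent copy of S,

$$E_{P_0}\Big(\frac{dP_1}{dP_0}\Big)^2=E(1+4\theta^2)^{\nu|S\cap S'|}\le E\Big(1+\frac{\nu}{\kappa^2}\Big)^{|S\cap S'|}\le\Big(1+\frac1\kappa\Big)^{\kappa}\le e. \tag{12}$$

The second inequality is Hoeffding's comparison of the hypergeometric law with Bin(κ, κ/ν) for convex functions.

The difference |A′| − |A| is binomial with mean

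$$m_0=\kappa\nu\theta=\tfrac\kappa2\sqrt{\nu\log(1+\nu/\kappa^2)}\ \ge\ \tfrac12\sqrt{\nu\log(1+\nu)} .$$

By Chebyshev's inequality, it is at least m₀/2 with probability at least 0.9.

For a graph B, let b(B) be the probability that |N p̂(B) − |B|| ≥ m₀/4. Suppose |A′| − |A| ≥ m₀/2. Then no output is accurate to this level for both graphs. Since dist(A,A′) ≤ κ ≤ 1/ε, privacy gives 1 − b(A) ≤ e·b(A′).

Put b₀ = E b(A). Take expectations, and apply Cauchy–Schwarz with (12):

$$0.9\le b_0+e\,E\,b(A')\le b_0+e\sqrt{e\,b_0}.$$

This forces b₀ > 0.03. Under P₀, the edge count leaves [N/3, 2N/3] with probability at most 0.01. So for some m in that range, E_{G(n,m)} b ≥ 0.02.

Finally, 1/(2ε) ≤ κ ≤ 1/ε and ν ≥ n/3. Therefore

$$\mathcal R\ge0.02\Big(\frac{m_0}{4N}\Big)^2=\Omega\Big(\frac{\log(1+\varepsilon^2n)}{n^3\varepsilon^2}\Big).\qquad∎$$
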